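\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bU}{\bm{\beta}_U}
\newcommand{\bC}{\bm{\beta}_C}
\newcommand{\bth}{\bm{\theta}}
\DeclareMathOperator{\logit}{logit}

\title{At Most Twice Too Large:\\ Sharp Bounds on the Incidental Parameter Bias of Log-Odds Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
{\it Problem definition:} Logistic regression with one intercept per stratum is biased when strata are small. For strata of two units, it returns exactly twice the conditional maximum likelihood estimate. For larger strata, simulations have long suggested that estimates are pushed away from zero and that pairs are the worst case. We ask whether this holds for every stratum size and every design.
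{\it Methodology/Results:} We prove that it does, in every sample for which the estimates exist. With one covariate, the unconditional estimate is the conditional one multiplied by a factor in $(1,2]$. With several covariates, it lies in the ball whose diameter joins the conditional estimate to its double, in an explicit information norm. The constants are best possible for every stratum size $T\geq 3$. The proof rests on an exact identity for the $2\times2$ table formed by two units of the same stratum. We deduce that fixed-effects logit is inconsistent at every nonzero parameter and every fixed panel length. We also obtain factors between one and two for likelihood ratio statistics and for the range of Rasch item parameters.
{\it Practical Implications:} With a single exposure, an odds ratio $\psi>1$ computed with stratum dummies corresponds to a conditional odds ratio in $[\sqrt{\psi},\psi)$. With several covariates, the risk score as a whole obeys a similar guarantee, but an individual coefficient can change sign.
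\end{abstract}

\section{Introduction}
Binary outcomes often come in many small groups: the purchase decisions of one customer, the members of one matched set, or the answers of one examinee. Giving each group its own intercept is the simplest way to absorb differences in baseline risk. It is also a textbook instance of the incidental parameter problem of \citet{neyman1948}. In this paper, we determine the direction and the worst-case size of the resulting bias in the logistic model, with no restriction on the size of the groups or the values of the covariates.

\subsection{A stratified logistic framework}
A stratum consists of $n$ units, with covariates $\bm{x}_i\in\R^d$ and responses $y_i\in\{0,1\}$. Given the covariates and a stratum effect $\alpha$, the model treats the responses as independent, with
\begin{align}\label{eqn:model}
\mathbb{P}(Y_i=1)=\Lambda(\alpha+\bm{x}_i^\top\bm{\beta}),\qquad \Lambda(z)=\frac{e^z}{1+e^z}.
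\end{align}
The vector of log-odds ratios $\bm{\beta}$ is shared by all strata. The \emph{unconditional} estimator $\bU$, also called the fixed-effects or joint estimator, maximizes the likelihood over $\bm{\beta}$ and all the intercepts. The \emph{conditional} estimator $\bC$ eliminates the intercepts by conditioning on the number of positive responses in each stratum. The latter is consistent when the number of strata grows and their size does not \citep{andersen1970,chamberlain1980}.

Strata of size two are fully understood. \citet{andersen1973} showed that the unconditional estimator converges to twice the true value in the two-item Rasch model. In matched pairs, it likewise squares the odds ratio \citep[see][]{breslow1981}. \citet{abrevaya1997} established the identity $\bU=2\bC$ for arbitrary covariates.

\subsection{Challenges arising from larger strata}
The argument for pairs uses a closed form for the fitted intercept, which is lost for strata of size $T\geq3$. The results we know of in this case are of three kinds.

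First, there is numerical evidence. \citet{pike1980} and \citet{breslow1981} evaluate the bias in matched designs, and \citet{katz2001} and \citet{greene2004} simulate it in panels. These studies point to a bias away from zero that is largest at $T=2$.

Second, there are approximations for long strata. \citet{haberman1977} proves consistency in the Rasch model when the number of items also grows. \citet{hahn2004} and \citet{fernandezval2009} derive the term of order $1/T$ in the bias. In psychometrics, estimates are commonly multiplied by $(T-1)/T$ \citep{wright1977}, although this correction is not exact \citep{jansen1988}. None of these results signs or bounds the bias at a given $T$.

Third, there are exact results for special designs. For a binary exposure, moment relations for the noncentral hypergeometric distribution show that the conditional estimate is the closer of the two to the null value \citep{harkness1965,mantel1975}. \citet{ghosh1995} proves inconsistency in the Rasch model with more than two items.

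To our knowledge, both the direction of the bias for general covariates and the extremality of the factor two have remained unproved.

\subsection{Contributions and structure}
We establish the following results.
\begin{itemize}
\item For any stratum sizes and any covariates, we prove that
\[
\|\bU-\tfrac32\bC\|_W\leq\tfrac12\|\bC\|_W,
\]
where $W$ is a within-stratum information matrix. For $d=1$ the norm cancels, and $1<\beta_U/\beta_C\leq2$ unless both estimates vanish. The statement is deterministic and does not require model \eqref{eqn:model} to be correct.
\item We show that the constants cannot be improved for any $T\geq3$, and that no coefficient-wise version holds for $d\geq2$.
\item When the fitted log-odds have bounded spread within strata, we give explicit upper and lower bounds of order $1/T$. They depend neither on the number of strata nor on the number of covariates.
\item We apply the analysis to short panels, likelihood ratio statistics, and the Rasch model.
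\end{itemize}

\paragraph{Structure:} Section \ref{sec:est} defines the estimators. Section \ref{sec:pair} studies two units of one stratum. Section \ref{sec:main} proves the main bounds and their sharpness, and Section \ref{sec:appli} contains the applications.

\paragraph{Notations:} Vectors are in bold, and $\logit=\Lambda^{-1}$. A unit is a \emph{case} if $y_i=1$ and a \emph{control} otherwise. For $\bm{z}\in\R^n$, we write $\operatorname{range}(\bm{z})=\max_i z_i-\min_i z_i$. The \emph{tail sums} of $\bm{z}$ are $\sum_{i\geq m}z_i$ for $m=2,\dots,n$.

\section{Conditional and Unconditional Estimation}\label{sec:est}
We first put the two likelihoods in a common form (\S\ref{ssec:crit}) and then check that they have maximizers under the same condition (\S\ref{ssec:exist}).

\subsection{Criteria and fitted probabilities}\label{ssec:crit}
Describe a stratum by its $n\times d$ covariate matrix $X$ and its response vector $\bm{y}$, and let $s=\sum_i y_i$. Strata with $s\in\{0,n\}$ affect neither estimator, so we discard them. Let $G$ be the distribution of a remaining stratum, and let $\E$ denote expectation under $G$. The empirical distribution of a sample yields the estimators, and a population distribution yields their limits.

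For $\bth\in\R^n$ and $1\leq s\leq n-1$, define
\begin{align*}
C_s(\bth)=\log\sum_{|S|=s}\exp\Big(\sum_{i\in S}\theta_i\Big),\qquad
U_s(\bth)=\min_{a\in\R}\Big\{\sum_{i=1}^n\log(1+e^{\theta_i+a})-sa\Big\}.
\end{align*}
The conditional log-likelihood and the unconditional profile log-likelihood are
\begin{align*}
L_C(\bm{\beta})=\E\big[\bm{y}^\top X\bm{\beta}-C_s(X\bm{\beta})\big],\qquad
L_U(\bm{\beta})=\E\big[\bm{y}^\top X\bm{\beta}-U_s(X\bm{\beta})\big].
\end{align*}

Let $\mathbb{P}_{\bth,s}$ be the distribution on binary vectors with $s$ ones whose mass at $\bm{y}$ is proportional to $e^{\bth^\top\bm{y}}$. The gradients $\bm{\pi}^s=\nabla C_s$ and $\bm{\mu}^s=\nabla U_s$ are the two vectors of fitted probabilities:
\begin{align*}
\pi^s_i(\bth)=\mathbb{P}_{\bth,s}(Y_i=1),\qquad \mu^s_i(\bth)=\Lambda(\theta_i+a_s),
\end{align*}
where $a_s=a_s(\bth)$ attains the minimum in $U_s$. Both vectors have entries in $(0,1)$ that sum to $s$. The Hessian of $C_s$ is the covariance matrix of $\mathbb{P}_{\bth,s}$, and
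\begin{align}\label{eqn:hess}
\nabla^2U_s(\bth)=\operatorname{diag}(\bm{v})-\frac{\bm{v}\bm{v}^\top}{\sum_i v_i},\qquad v_i=\Lambda'(\theta_i+a_s).
\end{align}
Both Hessians are positive semidefinite, and their kernel is the line of constant vectors.

\subsection{Assumptions and existence}\label{ssec:exist}
The first assumption is automatic for a finite sample.
\begin{assumption}\label{ass:mom} (Moments) Under $G$, the size $n$ is bounded and $\E\sum_i\|\bm{x}_i\|^2<\infty$.
\end{assumption}
\begin{assumption}\label{ass:sep} (No separation) For every $\bm{b}\neq\bm{0}$, there is positive probability that a stratum contains a case $i$ and a control $j$ with $\bm{x}_i^\top\bm{b}<\bm{x}_j^\top\bm{b}$.
\end{assumption}

The next lemma is standard, and we prove it for completeness.
\begin{lemma}\label{lem:exist}
Under Assumption \ref{ass:mom}, each of $L_C$ and $L_U$ has a unique maximizer if and only if Assumption \ref{ass:sep} holds. In that case, the maximizers satisfy
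\begin{align}\label{eqn:score}
\E\big[X^\top\bm{\mu}^s(X\bU)\big]=\E\big[X^\top\bm{y}\big]=\E\big[X^\top\bm{\pi}^s(X\bC)\big].
\end{align}
\end{lemma}
\begin{proof}
The sum of the $s$ largest entries of $\bth$ is $M_s(\bth)=\min_a\{\sum_i(\theta_i+a)_+-sa\}$. Both $C_s-M_s$ and $U_s-M_s$ take values in $[0,n\log2]$. Hence both criteria stay within a constant of $-\rho$, where
\[
\rho(\bm{b})=\E\big[M_s(X\bm{b})-\bm{y}^\top X\bm{b}\big]
\]
is finite, nonnegative, convex, and positively homogeneous.

Assumption \ref{ass:sep} says that $\rho(\bm{b})>0$ for $\bm{b}\neq\bm{0}$. If it holds, both criteria tend to $-\infty$ at infinity. They are also strictly concave, since $X\bm{b}$ is nonconstant with positive probability. Differentiating under the expectation gives \eqref{eqn:score}.

If instead $\rho(\bm{b})=0$ for some $\bm{b}\neq\bm{0}$, both criteria are concave and bounded below on every ray with direction $\bm{b}$. They are then nondecreasing on these rays, which rules out a unique maximizer.
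\end{proof}
Both assumptions are in force from now on.

\section{Odds Ratios Within a Stratum}\label{sec:pair}
In this section, we fix $n$, $s$, and $\bth$, and compare $\bth$ with the marginal log-odds of the conditional distribution,
\[
\phi_i=\logit\pi_i,\qquad \pi_i=\pi_i^s(\bth).
\]
An exact identity (\S\ref{ssec:id}) reduces the comparison to bounds on a correlation coefficient (\S\ref{ssec:corr}).

\subsection{An exact identity}\label{ssec:id}
Take two units $i\neq j$. Table \ref{tab:pair} names the joint probabilities of their responses. Define
\[
\gamma_{ij}=-\operatorname{Cov}(Y_i,Y_j)=P_{10}P_{01}-P_{11}P_{00},\qquad r_{ij}=-\operatorname{Corr}(Y_i,Y_j).
\]

\begin{table}[h]
\centering\footnotesize
\caption{Joint distribution of two responses under $\mathbb{P}_{\bth,s}$.}\label{tab:pair}
\begin{tabular}{c|cc}
 & $Y_j=0$ & $Y_j=1$\\ \midrule
$Y_i=0$ & $P_{00}$ & $P_{01}$\\
$Y_i=1$ & $P_{10}$ & $P_{11}$
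\end{tabular}
\end{table}

\begin{lemma}\label{lem:id}
Let $\delta=\theta_i-\theta_j$ and $\Delta=\phi_i-\phi_j$. Then
\begin{align}\label{eqn:id}
\sinh\frac{\Delta-\delta}{2}=r_{ij}\,\sinh\frac{\delta}{2}.
\end{align}
\end{lemma}
\begin{proof}
Let $\sigma=\sqrt{\pi_i(1-\pi_i)\pi_j(1-\pi_j)}$, so that $\gamma_{ij}=r_{ij}\sigma$. By the definition of $\Delta$, we have $\pi_i(1-\pi_j)=\sigma e^{\Delta/2}$ and $\pi_j(1-\pi_i)=\sigma e^{-\Delta/2}$. Since $P_{11}=\pi_i\pi_j-\gamma_{ij}$,
\[
P_{10}=\pi_i-P_{11}=\sigma(e^{\Delta/2}+r_{ij}),\qquad P_{01}=\pi_j-P_{11}=\sigma(e^{-\Delta/2}+r_{ij}).
\]
Exchanging the responses of $i$ and $j$ shows that $P_{10}e^{-\delta/2}=P_{01}e^{\delta/2}$. Substituting the two expressions above gives \eqref{eqn:id}.
\end{proof}

\subsection{Sign and size of the correlation}\label{ssec:corr}
In survey sampling, $\mathbb{P}_{\bth,s}$ is called rejective or conditional Poisson sampling. \citet{hajek1964} compares $\bm{\pi}^s$ with $\bm{\mu}^s$ asymptotically, and the negative correlation of the responses is well known \citep[see][]{chen1994}. We derive this sign from the classical expansion behind Newton's inequalities, because the same expansion gives the quantitative bounds we need.

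\begin{lemma}\label{lem:corr}
We have $0<r_{ij}\leq1$, and $r_{ij}=1$ if and only if $n=2$. If $\operatorname{range}(\bth)\leq R$, then
\[
\frac{e^{-R}}{n-1}\leq r_{ij}\leq\frac{e^{R}}{n-1}.
\]
\end{lemma}
\begin{proof}
Put $w_l=e^{\theta_l}$ and $Z=e^{C_s(\bth)}$. Let $f_m$ be the elementary symmetric polynomial of degree $m$ in the $n-2$ variables $(w_l)_{l\neq i,j}$, with $f_m=0$ if $m<0$ or $m>n-2$. Then
\[
ZP_{10}=w_if_{s-1},\quad ZP_{01}=w_jf_{s-1},\quad ZP_{11}=w_iw_jf_{s-2},\quad ZP_{00}=f_s.
\]
Hence $\gamma_{ij}=w_iw_jQ/Z^2$, with $Q=f_{s-1}^2-f_sf_{s-2}$.

Each monomial in $f_{s-1}^2$ or $f_sf_{s-2}$ has, for some $k\geq0$, exactly $2k$ variables to the first power and $s-1-k$ variables squared. Its coefficient in $Q$ is $\binom{2k}{k}-\binom{2k}{k+1}>0$. At least one such monomial exists, because $0\leq s-1\leq n-2$. Thus $r_{ij}>0$.

We have $r_{ij}\leq1$, with equality exactly when $P_{11}=P_{00}=0$. This happens if and only if $s=1$ and $s=n-1$, that is, $n=2$.

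For the last claim, consider a third unit $l$. Hold the weights other than $w_i,w_j,w_l$ fixed, and view the symmetric polynomial $Q$ as a function $q(t)=c_0+c_1t+c_2t^2$ of its remaining variable. The coefficients are nonnegative and not all zero, so
\[
\frac{\gamma_{il}}{\gamma_{ij}}=\frac{w_l\,q(w_j)}{w_j\,q(w_l)}=\frac{c_0/w_j+c_1+c_2w_j}{c_0/w_l+c_1+c_2w_l}\in[e^{-R},e^R].
\]
The responses have a constant sum, so $\pi_i(1-\pi_i)=\sum_{l\neq i}\gamma_{il}$. Therefore,
\[
\frac{e^{-R}}{n-1}\leq\frac{\gamma_{ij}}{\pi_i(1-\pi_i)}\leq\frac{e^R}{n-1}.
\]
The same bounds hold with $i$ and $j$ exchanged, and $r_{ij}$ is the geometric mean of the two ratios.
\end{proof}

Together, the two lemmas show that conditioning stretches every difference of log-odds, and at most doubles it.

\begin{proposition}\label{prop:slope}
If $\theta_i=\theta_j$, then $\phi_i=\phi_j$. Otherwise,
\begin{align}\label{eqn:slope}
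1<\frac{\phi_i-\phi_j}{\theta_i-\theta_j}\leq2,
\end{align}
with equality on the right if and only if $n=2$. If moreover $\operatorname{range}(\bth)\leq R$, then
\begin{align}\label{eqn:slopeR}
1+\frac{e^{-R}}{n-1}\leq\frac{\phi_i-\phi_j}{\theta_i-\theta_j}\leq1+\frac{e^{3R/2}}{n-1}.
\end{align}
\end{proposition}
\begin{proof}
If $\delta=0$, then \eqref{eqn:id} gives $\Delta=0$. Otherwise, we may assume $\delta>0$. Write $r=r_{ij}\in(0,1]$. By \eqref{eqn:id}, $0<\Delta-\delta\leq\delta$, with equality if and only if $r=1$. This proves \eqref{eqn:slope}.

For $z\geq0$, we have $\sinh(rz)\leq r\sinh z$ and $z\leq\sinh z\leq ze^z$. Hence \eqref{eqn:id} also gives
\[
r\delta\leq\Delta-\delta\leq2r\sinh(\delta/2)\leq r\delta e^{R/2},
\]
and \eqref{eqn:slopeR} follows from Lemma \ref{lem:corr}.
\end{proof}

\section{Finite-Sample Analysis of the Bias}\label{sec:main}
We now pass from one stratum to the whole data set. We express $\bU$ as a weighted least squares coefficient (\S\ref{ssec:proj}), derive the bounds (\S\ref{ssec:bounds}), and show that they are sharp (\S\ref{ssec:sharp}).

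\subsection{The unconditional estimator as a projection}\label{ssec:proj}
In each stratum, let
\[
\bth=X\bC,\qquad \phi_i=\logit\pi_i^s(X\bC),\qquad \eta_i=\logit\mu_i^s(X\bU).
\]
Note that $\bm{\eta}-X\bU$ is constant within the stratum. Give unit $i$ the weight
\[
\omega_i=\int_0^1\Lambda'\big(\phi_i+t(\eta_i-\phi_i)\big)\,dt\in(0,\tfrac14].
\]
By the mean value theorem, $\omega_i=p(1-p)$ for some $p$ between the two fitted probabilities of the unit. Let a bar denote the $\omega$-weighted mean within a stratum, and define
\[
W=\E\sum_i\omega_i(\bm{x}_i-\bar{\bm{x}})(\bm{x}_i-\bar{\bm{x}})^\top,\qquad \|\bm{b}\|_W^2=\bm{b}^\top W\bm{b}.
\]
This is the usual within-stratum information matrix of logistic regression, evaluated at probabilities between the two fits. It is positive definite by Assumption \ref{ass:sep}.

For arrays $\bm{f},\bm{g}$ that assign a number to each unit of a stratum, set
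\begin{align}\label{eqn:inner}
\langle\bm{f},\bm{g}\rangle=\E\sum_i\omega_i(f_i-\bar f)(g_i-\bar g)
=\E\left[\frac{\sum_{i<j}\omega_i\omega_j(f_i-f_j)(g_i-g_j)}{\sum_i\omega_i}\right].
\end{align}
The associated seminorm ignores stratum constants and satisfies $\|X\bm{b}\|=\|\bm{b}\|_W$.

\begin{lemma}\label{lem:proj}
For every $\bm{b}\in\R^d$, we have $\langle X\bm{b},X\bU\rangle=\langle X\bm{b},\bm{\phi}\rangle$. Consequently, suppose that $\kappa\in\R$ and $\varepsilon\geq0$ satisfy
\[
|\phi_i-\phi_j-\kappa(\theta_i-\theta_j)|\leq\varepsilon|\theta_i-\theta_j|
\]
for all pairs of units in almost every stratum. Then $\|\bU-\kappa\bC\|_W\leq\varepsilon\|\bC\|_W$.
\end{lemma}
\begin{proof}
Proposition \ref{prop:slope} and \eqref{eqn:inner} give $\|\bm{\phi}\|\leq2\|\bth\|<\infty$. The weights are chosen so that
\[
\omega_i(\eta_i-\phi_i)=\mu^s_i(X\bU)-\pi^s_i(X\bC).
\]
The right-hand side sums to zero in each stratum, so $\bm{\eta}-\bm{\phi}$ has weighted mean zero. By \eqref{eqn:score},
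\[
\langle X\bm{b},X\bU-\bm{\phi}\rangle=\langle X\bm{b},\bm{\eta}-\bm{\phi}\rangle
=\bm{b}^\top\E\big[X^\top\big(\bm{\mu}^s(X\bU)-\bm{\pi}^s(X\bC)\big)\big]=0.
\]
Now take $\bm{b}=\bU-\kappa\bC$. The Cauchy--Schwarz inequality and the second expression in \eqref{eqn:inner} give
\[
\|\bm{b}\|_W^2=\langle X\bm{b},\bm{\phi}-\kappa\bth\rangle\leq\|\bm{b}\|_W\,\|\bm{\phi}-\kappa\bth\|\leq\varepsilon\|\bm{b}\|_W\|\bC\|_W.\qedhere
\]
\end{proof}

\subsection{Bounds for arbitrary designs}\label{ssec:bounds}
\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:mom}--\ref{ass:sep},
\begin{align}\label{eqn:ball}
\big\|\bU-\tfrac32\bC\big\|_W\leq\tfrac12\|\bC\|_W.
\end{align}
In particular, $\bU=\bm{0}$ if and only if $\bC=\bm{0}$. If $\bC\neq\bm{0}$, then:
\begin{itemize}
\item[(a)] $\|\bC\|_W<\|\bU\|_W\leq2\|\bC\|_W$. Equality holds on the right if and only if almost every stratum on which $X\bC$ is nonconstant has size two. In that case, $\bU=2\bC$.
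\item[(b)] $\bU^\top W\bC\geq\frac{2\sqrt2}{3}\|\bU\|_W\|\bC\|_W$.
\item[(c)] If $d=1$, then $1<\beta_U/\beta_C\leq2$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:slope}, Lemma \ref{lem:proj} applies with $\kappa=3/2$ and $\varepsilon=1/2$. This proves \eqref{eqn:ball}.

Suppose that $\bC\neq\bm{0}$. Then $\bth$ is nonconstant with positive probability. The strict inequality in \eqref{eqn:slope} and Lemma \ref{lem:proj} give
\[
\bC^\top W\bU=\langle\bth,\bm{\phi}\rangle>\|\bth\|^2=\|\bC\|_W^2,
\]
so $\|\bU\|_W>\|\bC\|_W$. Taking $\bm{b}=\bU$ in Lemma \ref{lem:proj} gives $\|\bU\|_W\leq\|\bm{\phi}\|\leq2\|\bth\|$. The last inequality is strict if, with positive probability, $\bth$ is nonconstant on a stratum of size at least three. Otherwise, Lemma \ref{lem:proj} applies with $\kappa=2$ and $\varepsilon=0$. This proves (a).

The radius of the ball in \eqref{eqn:ball} is one third of the norm of its center. The angle between $\bU$ and $\bC$ is therefore at most $\arcsin(1/3)$, which is (b). Part (c) follows from (a) and (b).
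\end{proof}

The equality case contains the identity of \citet{abrevaya1997}. Part (b) says that the two fitted risk scores always have a weighted within-stratum correlation above $0.94$.

The factor two can be lowered when strata are long and the fitted log-odds are not too dispersed.

\begin{theorem}\label{thm:long}
Suppose that every stratum has size $T$ and satisfies $\operatorname{range}(X\bC)\leq R$. Then
\begin{align*}
\frac{e^{-R}}{T-1}\|\bC\|_W\leq\|\bU-\bC\|_W\leq\frac{e^{3R/2}}{T-1}\|\bC\|_W,
\end{align*}
and
\begin{align*}
\Big\|\frac{T-1}{T}\bU-\bC\Big\|_W\leq\frac{e^{3R/2}-1}{T}\|\bC\|_W.
\end{align*}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:proj} and \eqref{eqn:slopeR},
\[
\bC^\top W(\bU-\bC)=\langle\bth,\bm{\phi}-\bth\rangle\geq\frac{e^{-R}}{T-1}\|\bC\|_W^2.
\]
The lower bound follows by the Cauchy--Schwarz inequality. The first upper bound is Lemma \ref{lem:proj} with $\kappa=1$ and $\varepsilon=e^{3R/2}/(T-1)$. Since $1-e^{-R}\leq e^{3R/2}-1$, the lemma also applies with $\kappa=T/(T-1)$ and $\varepsilon=(e^{3R/2}-1)/(T-1)$. Dividing by $\kappa$ gives the last bound.
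\end{proof}

The last inequality quantifies the accuracy of the $(T-1)/T$ correction: its relative error vanishes as $R\to0$, uniformly over designs.

\subsection{Sharpness}\label{ssec:sharp}
\begin{proposition}\label{prop:sharp}
Fix $T\geq3$, and consider finite samples in which every stratum has size $T$.
\begin{itemize}
\item[(a)] For $d=1$, the ratio $\beta_U/\beta_C$ has infimum $1$ and supremum $2$.
\item[(b)] For $d=2$, the constant $2\sqrt2/3$ in Theorem \ref{thm:main} cannot be increased. Moreover, a coordinate of $\bU$ and the same coordinate of $\bC$ can have opposite signs.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $G_b$ be the following distribution. The covariate values are $(1,0,\dots,0)$, and there is exactly one case. It is unit $1$ with probability $e^b/(e^b+T-1)$, and each other unit with probability $1/(e^b+T-1)$. If $e^b$ is rational, $G_b$ is the empirical distribution of a finite sample.

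Equation \eqref{eqn:score} gives $\beta_C=b$. The array $\bm{\phi}$ is an affine function of the covariate, so Lemma \ref{lem:proj} gives
\begin{align}\label{eqn:example}
\beta_U=\phi_1-\phi_2=b+\log\frac{e^b+T-2}{T-1}.
\end{align}
The ratio $\kappa(b)=\beta_U/b$ tends to $1$ as $b\to-\infty$ and to $2$ as $b\to\infty$.

(b) Let $b_1=2t$ and $b_2=-3t$, with $e^t$ a large integer. A fraction $\lambda$ of the strata follows $G_{b_1}$ in the first covariate, with the second covariate equal to zero. The other strata follow $G_{b_2}$ in the second covariate, with the first equal to zero. Both criteria separate across coordinates. Writing $\kappa_l=\kappa(b_l)$, we obtain
\[
\bC=(b_1,b_2),\qquad \bU=(\kappa_1b_1,\kappa_2b_2),\qquad W=\operatorname{diag}\big(\lambda W_1,(1-\lambda)W_2\big),
\]
where $W_1,W_2>0$ do not depend on $\lambda$.

Choose rational $\lambda=\lambda(t)$ such that $\tau=\lambda W_1b_1^2/((1-\lambda)W_2b_2^2)$ tends to $1/2$ as $t\to\infty$. Since $(\kappa_1,\kappa_2)\to(2,1)$, the cosine of the angle between the estimators satisfies
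\[
\frac{\kappa_1\tau+\kappa_2}{\sqrt{(\tau+1)(\kappa_1^2\tau+\kappa_2^2)}}\longrightarrow\frac{2\sqrt2}{3}.
\]
Finally, replace the covariates $(x^{(1)},x^{(2)})$ by $(x^{(1)},x^{(2)}-x^{(1)})$. The new first coefficient is the sum of the two old ones. Its conditional estimate is $-t$, whereas its unconditional estimate $(2\kappa_1-3\kappa_2)t$ is positive for large $t$.
\end{proof}

In particular, large strata alone do not remove the bias, and the dependence on $R$ in Theorem \ref{thm:long} cannot be dropped.

\section{Applications in Econometrics and Psychometrics}\label{sec:appli}
We apply the preceding results to the probability limit of fixed-effects logit (\S\ref{ssec:panel}), to likelihood ratio statistics (\S\ref{ssec:lr}), and to item calibration (\S\ref{ssec:rasch}).

\subsection{Short panels}\label{ssec:panel}
\begin{corollary}\label{cor:panel}
Consider independent and identically distributed strata of size $T$, drawn from model \eqref{eqn:model} with parameter $\bm{\beta}_0$. The effect $\alpha$ may depend on $X$ in any way. Assume that $X$ has finite second moments and that no $\bm{b}\neq\bm{0}$ makes $X\bm{b}$ almost surely constant within the stratum.

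As the number of strata grows, the unconditional estimator converges almost surely to a limit $\bm{\beta}^\star$. The conclusions of Theorem \ref{thm:main} hold with $(\bU,\bC)=(\bm{\beta}^\star,\bm{\beta}_0)$. In particular, the estimator is consistent if and only if $\bm{\beta}_0=\bm{0}$. For $d=1$ and $\beta_0\neq0$,
\[
1<\beta^\star/\beta_0\leq2,
\]
and both constants are best possible for each $T\geq3$.
\end{corollary}
\begin{proof}
Let $G$ be the law of a stratum given $0<s<T$. Every response pattern has positive probability given $(X,\alpha)$, so Assumption \ref{ass:sep} holds. Given $(X,s)$, the responses follow $\mathbb{P}_{X\bm{\beta}_0,s}$. Hence the gradient of $L_C$ vanishes at $\bm{\beta}_0$, and $\bC(G)=\bm{\beta}_0$.

The sample versions of $L_U$ are concave. Almost surely, they converge to $L_U$ on a countable dense set, and hence uniformly on compact sets \citep[Theorem 10.8]{rockafellar1970}. Since $L_U$ has a unique maximizer, the sample maximizers eventually exist and converge to $\bm{\beta}^\star=\bU(G)$. Theorem \ref{thm:main} now applies to $G$.

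For sharpness, take covariate values $(1,0,\dots,0)$, $\beta_0=b$, and a constant effect $\alpha\to-\infty$. Then $G\to G_b$. The derivative $L_U'$ is strictly decreasing in $\beta$ and continuous in the finitely many pattern probabilities. Its root $\beta^\star$ therefore converges to \eqref{eqn:example}.
\end{proof}

\subsection{Likelihood ratio statistics}\label{ssec:lr}
Proposition \ref{prop:slope} also orders the fitted probabilities in the sense of majorization. \citet{yu2012} proves majorization results for other pairs of sampling schemes.

\begin{lemma}\label{lem:major}
Let $\theta_1\leq\dots\leq\theta_n$. The vectors $\bm{\pi}^s(\bth)-\bm{\mu}^s(\bth)$ and $\bm{\mu}^s(2\bth)-\bm{\pi}^s(\bth)$ sum to zero and have nonnegative tail sums. If $\bth$ is nonconstant, the tail sums of the first vector are positive.
\end{lemma}
\begin{proof}
The $i$th entries of the two vectors have the signs of $\phi_i-\theta_i-a_s(\bth)$ and $2\theta_i+a_s(2\bth)-\phi_i$, respectively. Both expressions are nondecreasing in $i$ by Proposition \ref{prop:slope}. A vector with zero sum and nondecreasing signs has nonnegative tail sums. If it is nonzero, its first entry is negative and its last is positive, so all its tail sums are positive. When $\bth$ is nonconstant, so is $\bm{\phi}-\bth$, and the first vector is nonzero.
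\end{proof}

\begin{corollary}\label{cor:lr}
For any $d$, the unconditional likelihood ratio statistic for $\bm{\beta}=\bm{0}$ lies between the conditional one and its double:
\[
L_C(\bC)-L_C(\bm{0})\leq L_U(\bU)-L_U(\bm{0})\leq2\big[L_C(\bC)-L_C(\bm{0})\big].
\]
\end{corollary}
\begin{proof}
For any $\bth$ and $t>0$, sorting the units and summing by parts in Lemma \ref{lem:major} gives
\[
\bth^\top\bm{\mu}^s(t\bth)\leq\bth^\top\bm{\pi}^s(t\bth)\leq\bth^\top\bm{\mu}^s(2t\bth).
\]
Integrating over $t\in[0,1]$, we obtain
\begin{align}\label{eqn:sandwich}
U_s(\bth)-U_s(\bm{0})\leq C_s(\bth)-C_s(\bm{0})\leq\tfrac12\big[U_s(2\bth)-U_s(\bm{0})\big].
\end{align}
Hence, for every $\bm{\beta}$,
\[
\tfrac12\big[L_U(2\bm{\beta})-L_U(\bm{0})\big]\leq L_C(\bm{\beta})-L_C(\bm{0})\leq L_U(\bm{\beta})-L_U(\bm{0}).
\]
It remains to maximize over $\bm{\beta}$.
\end{proof}

The inequalities \eqref{eqn:sandwich} can also be deduced from known bounds on permanents. The left one follows from the van der Waerden inequality \citep{egorychev1981,falikman1981}, and the right one from the Hadamard-type inequality of \citet{carlen2006}. Those bounds compare the values of the two criteria. Theorem \ref{thm:main}, which locates their maximizers, uses the finer comparison of gradients in Proposition \ref{prop:slope}.

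\subsection{The Rasch model}\label{ssec:rasch}
In the Rasch model, a stratum is a person who answers $T$ items, and the covariates are indicators of $T-1$ of the items. The vector $X\bm{\beta}\in\R^T$ of item parameters is then the same in every stratum. Let $\bth_C$ and $\bth_U$ denote its two estimates. Here we can bound the stretching of the scale with no reference to $W$.

\begin{theorem}\label{thm:rasch}
In the Rasch model, if $\bth_C$ is nonconstant, then
\[
\operatorname{range}(\bth_C)<\operatorname{range}(\bth_U)\leq2\operatorname{range}(\bth_C).
\]
\end{theorem}

Let $N_s$ be the probability under $G$ of the total score $s$, and set $\bm{m}(\bm{c})=\sum_sN_s\,\bm{\mu}^s(\bm{c})$. The proof uses the following comparison principle.

\begin{lemma}\label{lem:compare}
Let $\bm{c}^0,\bm{c}^1\in\R^T$ have nondecreasing entries. If $\bm{z}=\bm{m}(\bm{c}^1)-\bm{m}(\bm{c}^0)$ has nonnegative tail sums, then $\operatorname{range}(\bm{c}^1)\geq\operatorname{range}(\bm{c}^0)$. The inequality is strict if all the tail sums are positive.
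\end{lemma}
\begin{proof}
\emph{Step 1: a path of ordered vectors.} We work modulo constant vectors. The map $\bm{m}$ is the gradient of $V=\sum_sN_sU_s$. For $t\in[0,1]$, let $\bm{m}^t=\bm{m}(\bm{c}^0)+t\bm{z}$.

The function $\bm{c}\mapsto V(\bm{c})-\bm{c}^\top\bm{m}^t$ is well defined and strictly convex on the quotient space. For $t=0$ and $t=1$, it has a minimizer, so it is coercive. It is then coercive for every $t\in[0,1]$, by convex combination. Its minimizer $\bm{c}(t)$ solves $\bm{m}(\bm{c}(t))=\bm{m}^t$. By the implicit function theorem, $\bm{c}(t)$ is smooth and
\[
H\dot{\bm{c}}(t)=\bm{z},\qquad H=\nabla^2V(\bm{c}(t)).
\]
For any $\bm{c}$, the entries $m_i(\bm{c})=\sum_sN_s\Lambda(c_i+a_s(\bm{c}))$ are ordered exactly as the $c_i$ are. Hence $\bm{m}^t$ has nondecreasing entries, and so does $\bm{c}(t)$.

\emph{Step 2: a monotone kernel.} Fix $t$, and put $v_i^s=\Lambda'(c_i(t)+a_s)$ and $D_i=\sum_sN_sv_i^s$. By \eqref{eqn:hess}, $H=\operatorname{diag}(D_1,\dots,D_T)(I-K)$, where
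\[
K_{ij}=\sum_s\frac{N_sv_i^s}{D_i}\cdot\frac{v_j^s}{\sum_lv_l^s}
\]
is a stochastic matrix with positive entries.

We claim that $K$ preserves nondecreasing vectors. The function $\Lambda'$ is log-concave, so $\Lambda'(u+a)/\Lambda'(u+a')$ is nonincreasing in $u$ whenever $a\geq a'$. We apply this twice, together with the fact that likelihood ratio order implies stochastic order. First, for nondecreasing $\bm{g}$, the average $\sum_jv_j^sg_j/\sum_jv_j^s$ is a nonincreasing function of $a_s$. Second, as $i$ increases, the distribution of $a_s$ under the weights $N_sv_i^s/D_i$ decreases stochastically. It follows that $(K\bm{g})_i$ is nondecreasing in $i$.

\emph{Step 3: the derivative of the range.} Let $\bm{e}_1,\dots,\bm{e}_T$ be the standard basis. The kernel of $H$ consists of the constants, so there is an $\bm{h}$ with $H\bm{h}=\bm{e}_T-\bm{e}_1$. It satisfies $h_T-h_1=\bm{h}^\top H\bm{h}>0$, and $h_i=(K\bm{h})_i$ for $1<i<T$.

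Start from the vector $(h_1,\dots,h_1,h_T)$. Repeatedly apply $K$, resetting the first and last entries to $h_1$ and $h_T$ each time. All entries stay in $[h_1,h_T]$, so every iterate is nondecreasing by Step 2. Since $K$ has positive entries, the iteration is a contraction on the interior coordinates, and it converges to $\bm{h}$. Thus $\bm{h}$ is nondecreasing. As $\bm{z}$ sums to zero,
\[
\frac{d}{dt}\big(c_T(t)-c_1(t)\big)=\bm{h}^\top H\dot{\bm{c}}(t)=\bm{h}^\top\bm{z}=\sum_{k=2}^T(h_k-h_{k-1})\sum_{i\geq k}z_i\geq0.
\]
The inequality is strict when all tail sums are positive, because $h_T>h_1$. Integrating over $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rasch}]
Order the items so that $\bth_C$ is nondecreasing. Equation \eqref{eqn:score} and the fact that both fits sum to $s$ give
\[
\bm{m}(\bth_U)=\sum_sN_s\,\bm{\pi}^s(\bth_C).
\]
The right-hand side is nondecreasing by Proposition \ref{prop:slope}, so $\bth_U$ is nondecreasing as well. By Lemma \ref{lem:major}, the vector $\bm{m}(\bth_U)-\bm{m}(\bth_C)$ has positive tail sums, and $\bm{m}(2\bth_C)-\bm{m}(\bth_U)$ has nonnegative tail sums. Apply Lemma \ref{lem:compare} to the pairs $(\bth_C,\bth_U)$ and $(\bth_U,2\bth_C)$.
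\end{proof}

\section{Conclusion}
Fitting one intercept per stratum always inflates a nonzero logistic risk score relative to the conditional fit, and the doubling observed in matched pairs is the worst case. The explanation is local. Fixing the number of cases makes any two responses negatively correlated, and this correlation, which is at most one in magnitude, determines how much their log-odds difference is stretched. Our argument uses the sufficiency of the stratum total, which is specific to the logistic link. It does not settle the direction of the bias in the fixed-effects probit model for general $T$.

\end{document}
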